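# Discovering Higgsino Dark Matter at a Muon Collider with Displaced Soft Tracks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A search for a photon and two soft tracks has been projected to discover the thermal Higgsino at a 3 TeV Muon Collider. We improve it by using the displacement of the tracks, a kinematic closure test, and the turn number of the bunch crossing. When only backgrounds from the same collision are counted, as in the published search, the significance with 1 ab⁻¹ rises from about 6σ to 9σ, and the discovery luminosity falls from 0.7 to 0.3 ab⁻¹. We then show that two-photon collisions overlapping with mono-photon events reduce the published selection to 0.4σ. Ours retains 6.7σ and reaches 5σ with 0.6 ab⁻¹. These are analytic leading-order projections with estimated hadronic backgrounds. The discovery survives a doubling of all backgrounds.

---

**Introduction -** A Muon Collider (MuC) can pair-produce electroweak states with masses up to half its energy. A prime target is the Higgsino-like doublet of Minimal Dark Matter [1], whose thermal mass is 1.1 TeV. Its charged member is only about 350 MeV heavier than the neutral one, and decays after a few millimetres to a soft pion [2]. At a 3 TeV MuC (MuC3) this distance is too short for disappearing-track searches [3].

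Capdevilla, Meloni and Zurita (CMZ) proposed to reconstruct the two pions as soft tracks (ST), together with a hard photon [4]. Their detector simulation, which includes the beam-induced background (BIB), gives more than 5σ. Recent reviews and studies quote this as the reach of MuC3, whose design luminosity is 1 ab⁻¹ [5].

Several of the tools we add have a history. Photon tags and pion impact parameters were proposed for $e^+e^-$ colliders in [6]. Displaced STs were studied for $ep$ and $pp$ colliders [7] and for inert scalars [8], and are used at the LHC [9]. Their study at a MuC was suggested in [10]. Our closure test adapts Kühn's reconstruction of $\tau$ pairs [11]. Two-photon overlay is a standard background at CLIC, and its hadronic rate at a MuC is known to be large [12]. The fall of beam-related rates during a store is noted, for example, in [13].

In this letter we combine these ideas into a search that is more sensitive than that of CMZ. Displacement gives access to events with only one reconstructed pion, which are over ten times more numerous than the CMZ signal. It also suppresses an accidental background that is absent from [4]. We compute both searches with the same inputs and use no simulation.

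**Setup -** We take $\sqrt s=3$ TeV, $m=1.1$ TeV, a splitting $\Delta=0.354$ GeV and a pion branching ratio of 0.9 [4]. From [3] we take $c\tau=6.6$ mm and the Drell-Yan cross section $\sigma_0=11.4$ fb. All yields are for 1 ab⁻¹.

The CMZ selection requires a photon with $p_T>40$ GeV and two opposite-sign STs with $|\cos\theta|<0.5$ and $\Delta R>1.5$. An ST has $0.2<p_T<0.75$ GeV, at least eight hits, and impact parameters $|d_0|<3$ mm and $|z_0|<15$ mm.

We keep this ST definition and widen the acceptance within the range simulated in [4]. Tracks have $|\cos\theta|<0.6$, so that $\Delta\eta=1.39$. The photon has $p_T>20$ GeV, $|\eta|<2.44$, and an energy below the signal endpoint of 693 GeV. An ST is *displaced* if $|d_0|$ exceeds the value $d_{\min}$ in Table I. We define two signal regions:

- **SR1:** exactly one ST, which is displaced.
- **SR2:** exactly two STs, both displaced and of opposite charge. They must be incompatible in mass with a $K_S$, a $\Lambda$ or a conversion, and pass the closure test below.

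Events are vetoed if they contain another central track, any track above 1 GeV, or another calorimeter object above 20 GeV.

CMZ report a tracking efficiency of about 45% above 500 MeV, and a loss of a factor 2–4 from the BIB. We model this by $\epsilon=(0.3,0.4,0.5)$ in the three $p_T$ bins of Table I, for tracks inside the impact-parameter window. In the last bin 87% of the signal is inside the window, which gives 44%. The two lower values are our interpolation.

**Signal -** Let $x=2E_\gamma/\sqrt s$, $\mu=m^2/s$, $\beta_x^2=1-4\mu/(1-x)$ and $\beta=\beta_0$. The Born cross section scales as $\beta(3-\beta^2)/s$. Initial- and final-state radiation give [14,15]

$$\frac{d\sigma_{\rm I}}{d\ln x\,d\eta}=\frac{2\alpha}{\pi}\,\sigma_0\big(s(1-x)\big)\Big[1-x+\frac{x^2}{2}-\frac{x^2}{4\cosh^2\eta}\Big],\tag{1}$$

$$\frac{d\sigma_{\rm F}}{d\ln x}=\frac{\alpha\,\sigma_0}{\pi\beta(1+2\mu)}\Big\{[A-4\mu(x+2\mu)]\ln\frac{1+\beta_x}{1-\beta_x}-[A+4\mu(1-x)]\beta_x\Big\},\tag{2}$$

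where $A=1+(1-x)^2$. The interference is odd under $\chi^+\leftrightarrow\chi^-$ and cancels. We treat the small term (2) as isotropic.

In units of $2\alpha\sigma_0/\pi$, the two integrals are 12.5 and 1.6 for our photon cuts, and 9.2 and 1.1 for those of CMZ. The numbers of tagged chargino pairs are therefore $N=740$ and 545.

The vector coupling makes the decay isotropic, with pion momentum $p_*=0.325$ GeV. For a chargino of four-velocity $(\gamma,\mathbf u)$, $u=|\mathbf u|$, and rest-frame decay angle $\vartheta$,

$$E_\pi=\gamma\Delta+up_*\cos\vartheta,\qquad \sin\psi=p_*\sin\vartheta/p_\pi .\tag{3}$$

Here $\psi$ is the laboratory angle between pion and chargino. The pion energy is thus uniformly distributed.

After a proper decay length $t$, the impact parameter is $d_0=t\,u\sin\psi\sin\phi$, where $\phi$ is the azimuth of $\mathbf u$ about the pion. For isotropic production $\phi$ is uniform. Averaging the exponential decay law gives

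$$P(|d_0|>d)=K(d/\lambda),\qquad K(a)=\frac2\pi\int_0^{\pi/2}e^{-a/\sin\phi}\,d\phi,\qquad \lambda=c\tau\,u\sin\psi .\tag{4}$$

The probability to be displaced is $w=K(d_{\min}/\lambda)-K(3\,{\rm mm}/\lambda)$, which varies slowly with $\lambda$.

Radiation lowers the boost to $\gamma=(1-\delta)\sqrt s/2m$. Here $\delta=x(1-\beta_x\cos\theta^*)/2$, and $\theta^*$ is the chargino angle to the recoil direction in the pair frame. The first three moments of $\delta$ are 0.064, 0.0073 and 0.0011. The two-point Gauss rule with these moments has nodes $\gamma=1.32$ and 1.13, with weights 0.78 and 0.22. Table I evaluates Eqs. (3) and (4) at these nodes, using the mean $\sin\theta=0.94$.

| $p_T$ [GeV] | $\epsilon$ | $d_{\min}$ [mm] | $f$ | $\lambda$ [mm] | $w$ | $a_d$ | $a_p$ |
|---|---|---|---|---|---|---|---|
| 0.20–0.35 | 0.3 | 0.5 | 0.257, 0.421 | 5.4, 3.5 | 0.42, 0.47 | 0.0206 | 0.011 |
| 0.35–0.50 | 0.4 | 0.3 | 0.273, 0.447 | 4.1, 2.2 | 0.53, 0.59 | 0.0367 | 0.014 |
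| 0.50–0.75 | 0.5 | 0.3 | 0.349, 0.056 | 2.2, 0.7 | 0.57, 0.40 | 0.0429 | 0.024 |

*Table I. Signal acceptance. Paired entries refer to the two nodes. $f$ is the fraction of pions in the bin, $\lambda$ is given at its centre, and $w$ is averaged over it. A chargino gives a displaced ST with probability $a_d=0.9\times0.6\,\epsilon\langle fw\rangle$, and a non-displaced ST with probability $a_p$.*

We have neglected track curvature, the production anisotropy, the $z_0$ cut, accidental vetoes and leptonic decays. Each is an effect of a few percent.

The totals are $\bar a_d=0.100$ and $\bar a_p=0.049$. The SR1 yields are

$$S_1=2Na_d\,(1-\bar a_d-\bar a_p)=(26,\,46,\,54).\tag{5}$$

There are also $N\bar a_d^2=7.4$ events with two displaced STs. Factorising the two acceptances is conservative for back-to-back charginos, since $\langle a^2\rangle\ge\langle a\rangle^2$.

For the CMZ selection we take 0.9 for the $\Delta R$ cut and obtain $545\times(0.15\times5/6)^2\times0.9\simeq7.6$ events.

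*Closure test.* The photon fixes the total chargino four-momentum $P$. The four-velocities $U_i$ and pion momenta $p_i$ obey

$$U_1+U_2=P/m,\qquad U_i^2=1,\qquad U_i\cdot p_i=\Delta .\tag{6}$$

These are three linear equations and one quadratic equation for $U_1$, so there are at most two solutions.

Let $\mathbf n_i$ be the transverse direction of pion $i$, and $z_V$ the production point on the beam line. Extrapolating the pion back from the decay point gives

$$d_{0i}=t_i(\mathbf n_i\times\mathbf u_i)_z,\qquad z_{0i}=z_V+t_i\big(u_{iz}-\mathbf n_i\cdot\mathbf u_i\cot\theta_i\big).\tag{7}$$

Each track therefore determines its own $t_i$ and $z_V$. We require a solution with $t_1,t_2>0$ whose two values of $z_V$ agree within 1 mm.

A perfectly measured signal event always passes, and the impact-parameter resolution is about 0.1 mm. To allow for mismeasurement, unseen radiation and the mass vetoes, we *assume* an efficiency of 0.75. This gives $S_2=5.6$.

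**Background -** We distinguish backgrounds from the *same collision* as the photon from *accidental* ones, in which the tracks come from a second collision in the same crossing.

*Photon tags.* Ref. [3] gives 55 pb for $\nu\bar\nu$, and 3 pb for $\nu\bar\nu\gamma$ with $p_T>10$ GeV. Subtracting the soft spectrum $(2\alpha/\pi)\,d\eta\,d\ln p_T$ leaves 2.1 pb above 20 GeV and 1.3 pb above 40 GeV.

For our own search we add $\mu\mu\gamma$ with both muons lost in the shielding nozzles. Compton scattering on either beam gives

$$d\sigma=4\alpha^3L\,z\,[1+(1-z)^2]\,dz\,dp_T^2/p_T^4 .$$

Here $z$ is the photon's share of the beam momentum and $L\simeq23$ is the flux logarithm. The cuts are $z<\min(p_Te^{2.44}/\sqrt s,\,0.46)$ and $20<p_T/{\rm GeV}<262(1-z)$, which give 0.7 pb. We thus have $N_{\rm tag}=2.8\times10^6$.

*Luminosity per crossing.* MuC3 has an average luminosity $\mathcal L=1.8\times10^{34}\,{\rm cm^{-2}s^{-1}}$, a 4.5 km ring and an injection rate $f_r=5$ Hz [16]. The muon lifetime is $n_\mu=2080$ turns. On turn $n$ one crossing delivers

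$$\ell=\ell_0\,r,\qquad r=e^{-2n/n_\mu},\qquad \ell_0=\frac{2\mathcal L}{f_rn_\mu}=3.46\ \mu{\rm b}^{-1}.\tag{8}$$

Since $\ell\,dn\propto dr$, collisions are distributed uniformly in $r\in(0,1)$. A tagged event is accompanied by a process of cross section $\sigma$ with probability $\sigma\ell_0r$. Our search is therefore exposed to accidentals with an effective luminosity $N_{\rm tag}\ell_0/2=4850\ {\rm nb}^{-1}$.

*Backgrounds to the CMZ selection.* An irreducible same-collision background is $\nu\bar\nu\gamma$ with a soft $\gamma^*\to\ell^+\ell^-$. The double-soft current [17] gives the probability per flavour

$$dP=\frac{\alpha^2}{4\pi^3}\,\frac{1}{D}\Big(1-\frac{\sinh^2\eta_{12}}{D}\Big)\,d\eta_1\,d\eta_2\,d\phi_{12}\,d\ln p_{T1}\,d\ln p_{T2},\tag{9}$$

$$D=(\cosh\eta_{12}-\cos\phi_{12})\,\big[\cosh\eta_{12}+\cosh\ln(p_{T1}/p_{T2})\big].$$

Within the CMZ cuts $P\simeq8\times10^{-7}$. With two flavours and $\langle\epsilon\rangle^2=0.15$, this is 0.31 events. If we charge the CMZ selection with nothing else, its significance is 6.0σ, consistent with [4].

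Ref. [4] sets incoherent pairs aside as being softer than 200 MeV. Their spectrum, however, has a power-law tail. In the equivalent-photon approximation [18],

$$\frac{d\sigma_{\ell\ell}}{d\eta_1\,d\eta_2\,dp_T^2}=F^2\,\frac{\pi\alpha^2}{4p_T^4}\Big(1-\tanh^4\frac{\eta_{12}}2\Big),\qquad F=\frac\alpha\pi\Big(\ln\frac{s}{4m_\mu^2}-1\Big)=0.042 .\tag{10}$$

These pairs have opposite charges and are back to back in azimuth, so they pass $\Delta R>1.5$. The $e^+e^-$ cross section inside the CMZ cuts is $(0.58,0.14,0.08)$ nb, or 0.095 nb after weighting by $\epsilon^2$. Muons, including their mass, add 0.08 nb. Hence

$$B_{\rm acc}^{\rm CMZ}=1.3\times10^6\times\frac{\ell_0}{2}\times0.175\ {\rm nb}\simeq390 ,\tag{11}$$

which is fifty times the signal. An acoplanarity cut would remove these pairs. It would not remove accidental hadron pairs, for which the model below gives a similar yield.

We now turn to SR1 and SR2. The hadronic and detector inputs that follow are representative values, so the resulting yields are estimates and not bounds.

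*Accidental hadron decays.* Each muon carries the photon flux $(\alpha/\pi)[\ln(m_\rho^2/m_\mu^2x^2)-2]\,dx/x$, or about 0.15 photons above 1 GeV. With $\sigma_{\gamma\gamma}=400$ nb, collisions that populate central rapidity have $\sigma_h=0.15^2\sigma_{\gamma\gamma}=9$ nb.

We model them on hadron collisions at a few tens of GeV, with $dN_{\rm ch}/d\eta=1.9$ and $dN_{K_S}/dy=0.08$. The measured $K_S$ densities in $pp$ collisions are about 0.06 at 17 GeV and 0.13 at 200 GeV [19]. We use spectra $p_Te^{-p_T/T}$, with $T=0.19$ GeV for prompt hadrons and $T=0.155$ GeV for $K_S$ daughters. The bin fractions are then $(0.27,0.19,0.17)$ and $(0.29,0.17,0.12)$.

Each $K_S$ gives 1.38 charged pions. For typical decay angles they have $\lambda\simeq(14,12,10)$ mm, and Eq. (4) gives $w_K=(0.26,0.32,0.36)$. The displaced-pion cross section is $(0.103,0.076,0.060)$ nb. We double it to allow for hyperons, charm, conversions and other secondaries.

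For the veto we use a negative binomial multiplicity of shape 2, with a mean of $\bar n=0.76$ reconstructed prompt tracks. Requiring $j$ displaced tracks weights the underlying intensity by its $j$th power. The survival probability is therefore $(1+\bar n/2)^{-2-j}$, which we round up to 0.4 in SR1 and 0.3 in SR2.

*Accidental scattered tracks.* We assume 1 mm of beryllium at radius 23 mm and 0.5 mm of silicon at 31 mm, or 0.8% of a radiation length. The core $d_0$ resolution is then $28\,\mu{\rm m\,GeV}/(p_Tv)$, where $v$ is the track velocity. The cuts lie about four or more widths out, where single scattering dominates.

With the Molière angles $\chi_{c,j}$ of the two layers [20], the tail is

$$P(|d_0|>d)\simeq\sum_j\frac{\chi_{c,j}^2R_j^2}{2d^2\sin^2\theta}=\frac{88\ {\rm MeV^2\,mm^2}}{(p_Tv\,d)^2}.\tag{12}$$

We round this up to $(1.0,0.8,0.3)\%$ to include smearing by the core. It multiplies $(6.3,4.5,3.9)$ nb of hadrons, which are subject to the veto. It also multiplies $(14.3,3.5,1.9)$ nb of single leptons from Eq. (10), to which we apply no veto.

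*Same-collision conversions.* Soft photons in $\nu\bar\nu\gamma$ events convert with probability 0.0066. Each event thus has $2\times0.0066\times2\alpha/\pi$ tracks per unit of $\eta$ and $\ln p_T$. We count all of them as displaced.

*Same-collision taus.* The $\tau$ processes in Table I of [4] total 266 fb, mostly from $W\to\tau\nu$. We take a central fraction of 0.28 and a typical $p_T^\tau=30$ GeV.

At small momentum fraction $z$, a left-handed $\tau$ gives leptons and single pions with $dN/dz=0.35\times\frac43+0.11\times2=0.69$. Such a daughter has $u^2\sin^2\psi\simeq2E_*/(m_\tau z)$, where $E_*$ is its rest-frame energy. This gives $\lambda\simeq0.5$ mm and $w=(0.21,0.36,0.36)$.

*Same-collision jets.* The quark processes in the same table total 1.36 pb, mostly from $W\to jj$. They contribute when one jet is lost and the other is central and below 20 GeV. For a $W$ near the beam axis this requires an energy $E>160$ GeV.

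The daughter of a transverse $W$ has central density $dN/d\eta=3M_W^2/4E^2$. With $d\sigma/dp_T^2\propto(p_T^2+M_W^2)^{-2}$, the $W$ points inside the nozzle angle $\theta_N=0.175$ with probability $\theta_N^2E^2/(\theta_N^2E^2+M_W^2)$. A flat rapidity distribution, 0.3 per unit of $\ln E$, then gives

$$N_{\rm jet}=1.36\times10^6\times2\,\Delta\eta\times0.3\int_{160\,{\rm GeV}}^{1.5\,{\rm TeV}}\frac{\frac34\theta_N^2\;d\ln E}{1+\theta_N^2E^2/M_W^2}=2.8\times10^4 .\tag{13}$$

We assign 0.3 $K_S$ to each jet, place one sixth of their pions in each bin, and double the result as above. This gives 0.053 displaced STs per jet.

A typical jet also has about 2.3 tracks above 1 GeV and two softer ones. With efficiencies of 0.9 and 0.4, it survives the veto with probability $e^{-2.9}\simeq0.06$.

*Backgrounds to SR2.* For tracks from different parents, we estimate the closure acceptance as a product of three factors.

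1. Neglecting the recoil, Eq. (6) places the chargino axis on two cones of half-angles $\psi_1$ and $\psi_2$. For isotropic tracks these meet with probability $\sin\psi_1\sin\psi_2\simeq0.5$.
2. For random signs of $d_0$, each of the two solutions has $t_1,t_2>0$ with probability $1/4$. Together they give at most $1/2$.
3. The predicted $z$ offsets are proportional to $d_{0i}\cot\phi_i$. Their difference is Cauchy distributed, with width $|d_{01}|+|d_{02}|\simeq2.2$ mm. The true offsets add a similar width. The 1 mm window accepts $(2/\pi)\arctan(1/4.3)\simeq0.15$.

The product is 0.04.

Before the veto, reconstructed displaced tracks from hadronic collisions have a cross section $\sigma_d=0.22$ nb. Opposite-sign pairs have $C\sigma_d^2/4\sigma_h$, where we take $C=3$ for multiplicity and strangeness correlations. This gives 6 events after the veto and 0.24 after closure. We use 0.3 to allow for mass-veto leakage and doubly scattered lepton pairs.

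The 90 jet events in SR1 imply $90\times0.053\times C/4=3.6$ pairs. Tracks within one jet rarely reach the opening angle $\pi-\psi_1-\psi_2$ needed for the cones to meet, so we take 0.15 for the first factor. This leaves 0.04 events, which we round to 0.05.

| | SR1, low $p_T$ | SR1, mid $p_T$ | SR1, high $p_T$ | SR2 |
|---|---|---|---|---|
| **Signal $S$** | **26** | **46** | **54** | **5.6** |
| Conversions | 30 | 25 | 36 | |
| Taus | 16 | 37 | 77 | |
| Jets | 18 | 30 | 42 | |
| **Same collision, $B_0$** | **64** | **92** | **155** | **0.05** |
| Hadron decays and secondaries | 120 | 118 | 117 | |
| Scattered tracks | 245 | 82 | 25 | |
| **Accidental, $B_1$** | **365** | **200** | **142** | **0.3** |

*Table II. Expected events at MuC3 with 1 ab⁻¹.*

**Analysis -** The turn number of every event is known. By Eq. (8), the signal is flat in $r$, while the background density is $B_0+2B_1r$. Late turns are therefore purer. For each column of Table II, the Asimov significance [21] of a likelihood in $r$ is

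$$Z^2=\int_0^1G(S,B_0+2B_1r)\,dr=\frac{\Phi(B_0+2B_1)-\Phi(B_0)}{2B_1},\tag{14}$$

$$G(S,B)=2\Big[(S+B)\ln\Big(1+\frac SB\Big)-S\Big],\qquad \Phi(B)=(S+B)^2\ln\Big(1+\frac SB\Big)+S^2\ln B-SB .$$

The closed form follows from $\Phi'=G$. The columns are disjoint, so their $Z^2$ add, and the sum is proportional to the integrated luminosity.

*Fake tracks.* Like CMZ, we neglect fake photons and fake tracks in the baseline. A one-track search is more exposed to fakes, so we test this assumption. Let $f_0$ be the number of fake STs per crossing at injection. The BIB hit density scales as $r^{1/2}$, so fakes built from eight independent hits occur at a rate $f_0r^4$.

The CMZ selection then receives $1.3\times10^6\,(5f_0/6)^2\times\frac14\times\frac12\times\frac19$ events. The last three factors account for opposite-sign pairs, the $\Delta R$ cut and $\langle r^8\rangle$. Even without accidentals, that selection falls to 5σ at $f_0=6\times10^{-3}$.

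At this rate SR1 receives an extra density $16800\,r^4$. We merge its three bins, so that the fake spectrum is irrelevant. This leaves $Z^2=18.7$ without accidentals and 12.5 with them. For fakes uniform in $z_0$ the closure acceptance is 0.017, and SR2 gains about 0.06 events. As a plain count it gives $Z^2=35$ and 21, respectively.

**Results and Discussion -** With same-collision backgrounds only, the four columns give

$$Z^2=9.4+19.9+16.9+42.2=88 .$$

Including accidentals, they give

$$Z^2=2.2+8.2+10.0+24.3=45 .$$

Table III compares the two searches and varies our main assumptions one at a time.

| | Same collision only | With accidentals |
|---|---|---|
| CMZ selection, our recast | 6.0σ (0.69) | 0.4σ (>100) |
| **This work** | **9.4σ (0.28)** | **6.7σ (0.56)** |
| All backgrounds doubled | 7.7σ (0.42) | 5.4σ (0.87) |
| $\epsilon$ lowered by 20%, same veto survival | 8.0σ (0.39) | 5.6σ (0.78) |
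| Closure efficiency 0.5 | 8.4σ (0.35) | 5.8σ (0.74) |
| Fakes with $f_0=6\times10^{-3}$ | 7.3σ (0.47) | 5.8σ (0.74) |

*Table III. Expected local significance for the thermal Higgsino with 1 ab⁻¹. The luminosity needed for 5σ, in ab⁻¹, is in parentheses.*

Under the background assumptions of [4], the discovery luminosity falls by a factor of about 2.5. With accidentals included, only the new selection gives a discovery, and it does so in every variation shown.

The small counts in SR2 do not spoil the asymptotic formula. At 0.28 ab⁻¹ without accidentals, the test statistic is $3.6\,g+4.73\,n$. Here $g$ is a unit-variance Gaussian for SR1, and $n$ is the Poisson count in SR2. Its median under the signal hypothesis is 19.9. Summing over $n$ under the background hypothesis gives $p=4\times10^{-7}$, or 4.9σ.

The accidental background can be measured directly in crossings without a photon. The same-collision background needs control samples, such as events that fail the veto. Since $B_0/S\simeq2.4$ in SR1, a common fractional error $\delta_B$ divides its $Z^2$ by about $1+5.8\,\delta_B^2Z^2$. An error of 5% raises the discovery luminosities by about 10%.

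The projection has three main limitations.

- The hadronic yields, the tracking efficiency as a function of $d_0$, and the closure efficiency need confirmation by a full simulation.
- If fake tracks scaled only linearly with the bunch intensity, SR1 would be largely lost at the highest rate the CMZ selection tolerates. SR2 alone would then give 5.9σ without accidentals and 4.6σ with them.
- We have treated only the thermal benchmark. The short-lifetime region covered in [4] also suffers from accidentals, and displacement will help less there.

Within these limits, MuC3 can discover the thermal Higgsino with a little over half of its design luminosity, even in the presence of two-photon overlay. This makes the impact-parameter resolution for sub-GeV tracks a key requirement for the detector.
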